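\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\1{{\mathbf 1}}
\newcommand\DD{{\mathcal D}}
\newcommand\EE{{\mathcal E}}
\newcommand\HH{{\mathcal H}}
\newcommand\LL{{\mathcal L}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\UU{{\mathcal U}}
\newcommand\VV{{\mathcal V}}
\newcommand\mv{{\mathfrak m}}
\newcommand\en{{\mathbf e}}
\newcommand\e{\epsilon}
\newcommand\om{\omega}
\newcommand\La{\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Minimizers of a random nonlocal functional]{Uniqueness and coexistence of minimizers for a random nonlocal double-well functional in all dimensions}
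\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional Allen--Cahn energy of order $s\in(0,1)$ on $\R^d$ in a bounded i.i.d.\ random field. Dirr and Orlandi proved that the minimizer under compact perturbations is unique if $d=1$, $s\ge\frac14$ or $d=2$, $s>\frac12$, for fields with a symmetric density. We show that this range is optimal. For all other $(d,s)$, including $d=2$, $s=\frac12$, two minimizers close to $\pm1$ coexist at weak disorder. This holds for every symmetric law, and for an arbitrary law after a constant shift of the field. Inside the range we prove uniqueness for every nondegenerate law, with or without atoms. Finally, strong disorder gives uniqueness for all $d$ and $s$ if the law has an absolutely continuous part.
\end{abstract}
\maketitle

\section{Introduction}

A two-phase material with long range interactions and frozen impurities can be described by the energy
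\begin{equation}\label{G}
G(u,\eta,\La)=\iint_{\R^{2d}\setminus(\La^c\times\La^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy+\int_\La\big(W(u)-\eta u\big)\,dx .
\end{equation}
Here $W$ is an even potential with wells at $\pm1$, and $\eta=\theta g+h$ is the sum of a random field of strength $\theta$ and a constant $h$. The phases of the material are the minimizers of \eqref{G} under compact perturbations. For $\eta=0$ the constants $\pm1$ are such minimizers. The question is whether these two phases survive when $\theta>0$.

Reversing the phase in a cube of side $n$ costs $n^{d-2s}$, $n^{d-1}\log n$ or $n^{d-1}$, according to whether $s$ is below, at or above $\frac12$. The field in the cube fluctuates by $\theta n^{d/2}$. Comparing the two, in the manner of Imry and Ma \cite{IM}, singles out
\[
\UU=\{(1,s):\tfrac14\le s<1\}\cup\{(2,s):\tfrac12<s<1\}.
\]
Dirr and Orlandi \cite{DO} proved almost sure uniqueness for $(d,s)\in\UU$ and $h=0$, when $g$ has a symmetric, compactly supported density. They left two problems open. They conjectured that outside $\UU$ there are two minimizers, near $1$ and near $-1$. They also asked whether atoms in the law of $g$ can destroy uniqueness, as they can for Ising ground states.

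We settle both problems. Outside $\UU$ the two phases coexist for small $\theta$ (Theorem \ref{coex}). Symmetry of the law is needed only to place the coexistence point at $h=0$. Inside $\UU$ any nondegenerate law gives uniqueness (Theorem \ref{uniq}). We also show that coexistence is lost for large $\theta$ (Theorem \ref{strong}).

The proof of coexistence has three steps. First, from a minimizer which is negative near the origin we extract a droplet $A$, by erasing isolated islands of either sign. Reversing the sign in $A$ gains a multiple of a nonlocal perimeter $P(A)$. Second, we take two reference states in an independent copy of the disorder, one mostly positive and one mostly negative. We refill $A$ from the first, and we transplant the old content of $A$, with its disorder, into the second. The unknown energy of that content cancels between the two operations. The reference states may belong to different values of $h$, so they exist a priori. Third, we bound the remaining random term by $\Gamma(A)$ times a small constant, where $\Gamma$ is a multiscale quantity that satisfies $\Gamma(A)\le CP(A)$ when $(d,s)\notin\UU$.

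For uniqueness we start, like \cite{DO}, from the fluctuation argument of Aizenman and Wehr \cite{AW}. We replace the central limit theorem by a change of measure, in the spirit of \cite{AP}. With atoms, this gives uniqueness only after the field at one site has been moved to a generic value. A strong comparison principle then allows us to send that site to infinity.

The closest results on coexistence concern lattice spins. For the nearest neighbour random field Ising model in $d\ge3$ they are due to Imbrie \cite{I} and Bricmont and Kupiainen \cite{BK}; K\"ulske \cite{Ku} treated continuous spins on $\Z^d$, $d\ge3$. Ding and Zhuang \cite{DZ} gave a short proof in which spins and field are reversed together, and the resulting fluctuation is controlled by the coarse graining of Fisher, Fr\"ohlich and Spencer \cite{FFS}. We owe to these two papers the ideas of changing the disorder inside a contour and of chaining over majority approximations. Long range Ising models were treated in \cite{COP} for some exponents in $d=1$, by Affonso, Bissacot and Maia \cite{ABM} for $d\ge3$, and by Ding, Huang and Maia \cite{DHM} for $d=1,2$. The last two papers cover, for Gaussian fields, the lattice analogue of the complement of $\UU$. Our islands are a variant of the contours of \cite{FS,ABM} and of the balancing procedure of \cite{DHM}. All these coexistence results, and the extension \cite{CZLZ}, use a symmetry of the disorder. For lattice models in $d\ge3$ without symmetry, an extension of \cite{BK} by Zahradn\'{\i}k is reported in \cite[Appendix B.4.4]{EFS}. The exchange argument above needs neither symmetry nor renormalization.

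\section{Notations and Results}

The letter $\La$ denotes a bounded open cube, $\La_n=(-\frac n2,\frac n2)^d$, and $B_r(x)$ is an open ball. The sets $Q(z)=z+[-\frac12,\frac12)^d$, $z\in\Z^d$, are the \emph{cells}. A \emph{cell set} is a finite union of cells. We put
\[
K(x)=|x|^{-d-2s},\quad J(x)=(1+|x|)^{-d-2s},\quad \EE(u)=\iint|u(x)-u(y)|^2K(x-y).
\]
Let $\LL$ be the multiple of $(-\Delta)^s$ for which $\EE(\phi)=\frac12\langle\phi,\LL\phi\rangle$, and let $R_\lambda$ be the convolution kernel of $(\LL+\lambda)^{-1}$. We write $H^s=H^s(\R^d)$ and fix $\alpha$ with $s<\alpha<\min(2s,1)$. Positive constants $c,C$ may change from line to line. The standard facts we use are listed in the Appendix.

\subsection{The disorder}
Let $\nu$ be a probability measure on $[-1,1]$; any bounded law reduces to this case by rescaling $\theta$. Under $\Pr$ the variables $(\om_z)_{z\in\Z^d}$ are independent with law $\nu$, and $g(x,\om)=\om_z$ for $x\in Q(z)$. A random function $v$ is \emph{covariant} if $v(x+z,\om)=v(x,\om_{\cdot+z})$ for $z\in\Z^d$. We write $\om^{z,t}$ for $\om$ with $\om_z$ replaced by $t$.

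\subsection{The double well potential}
We keep the assumption of \cite{DO}. The function $W\in C^2(\R)$ is even and strictly decreasing on $[0,1]$, and for some $\mu>0$ and $\delta_0\in(0,1)$
\[
W(t)=\tfrac\mu2(t-1)^2\qquad\text{for }t\ge1-\delta_0 .
\]
Thus $f_W(t)=\mu t-W'(t)$ equals $\pm\mu$ for $\pm t\ge1-\delta_0$. Fix $N$ with $|f_W|,|f_W'|\le N$.

At strong disorder we need a larger class $\VV$. It consists of the potentials $V(x,t)=W(0)+\frac\mu2t^2-\int_0^tf(x,r)\,dr$ with $f$ measurable, $|f|\le N$, and $f$ $N$-Lipschitz in $t$. This class is convex, translation invariant, and contains $W$. We write $V'=\partial_tV$ and fix $\lambda=\mu+N+1$, so that $t\mapsto\lambda t-V'(x,t)$ has slope at least $1$.

\subsection{The functional}
A \emph{field} is a function $\eta\in L^\infty(\R^d)$, and $G$ is given by \eqref{G}.

\begin{defin}
A function $u\in L^\infty(\R^d)$ is a \emph{minimizer in $\La$} if $G(u,\eta,\La)$ is finite and $G(u,\eta,\La)\le G(w,\eta,\La)$ whenever $w=u$ on $\La^c$. It is a \emph{global minimizer}, or minimizer under compact perturbations, if it is a minimizer in every $\La$.
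\end{defin}

Every field has a largest and a smallest global minimizer $v^\pm[\eta]$, see Theorem \ref{states}. For $\eta=\theta g+h$ they are covariant. Our results are the following.

\begin{thm}\label{uniq}
Let $(d,s)\in\UU$, $\theta>0$, $h\in\R$, and suppose that $\nu$ is not a point mass. Almost surely the field $\theta g+h$ has exactly one global minimizer $u^*$. Moreover, for any $v_0\in L^\infty(\R^d)$, minimizers in $\La_n$ with exterior values $v_0$ converge to $u^*$ locally uniformly.
\end{thm}

\begin{thm}\label{coex}
Let $d\ge1$, $s\in(0,1)$ and $(d,s)\notin\UU$. There are $\theta_0,c>0$, depending only on $d,s,W$, with the following property. For every $\nu$ and every $\theta\in(0,\theta_0]$ there is a deterministic $h_c\in[-\theta,\theta]$ such that $v^\pm=v^\pm[\theta g+h_c]$ satisfy $v^-<v^+$ on $\R^d$ almost surely, and
\begin{gather}
\Pr\big[\pm v^\pm\ge1-\delta_0\text{ on }Q(0)\big]\ge1-e^{-c/\theta^2},\label{close1}\\
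\sup_x\E\big|v^\pm(x)\mp1-R_\mu*(\theta g+h_c)(x)\big|\le e^{-c/\theta^2}.\label{close2}
\end{gather}
If $\nu$ is symmetric, then $h_c=0$.
\end{thm}

\begin{thm}\label{strong}
Let $d\ge1$, $s\in(0,1)$, and suppose that $\nu$ has a nonzero absolutely continuous part. There is $\theta_1=\theta_1(d,s,W,\nu)$ such that the conclusion of Theorem \ref{uniq} holds for all $\theta\ge\theta_1$ and $h\in\R$.
\end{thm}

\begin{cor}
Let $\nu$ be symmetric and not a point mass, and let $h=0$. Almost sure uniqueness holds for every $\theta>0$ if and only if $(d,s)\in\UU$.
\end{cor}

\begin{rem}
All three theorems apply to every law allowed in \cite{DO}. Outside $\UU$ we do not prove that a single threshold in $\theta$ separates the two regimes, nor that uniqueness holds for every $h\ne h_c$. Theorem \ref{strong} does not cover purely singular laws.
\end{rem}

\section{Finite volume Minimizers}

In this section and the next, $W$ may be replaced by any $V\in\VV$, unless we say otherwise. For bounded $u$ and $\phi\in H^s$ let
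\[
\HH_u(\phi)=\EE(\phi)+\int\big(V(x,u+\phi)-V(x,u)-V'(x,u)\phi\big)\,dx .
\]
This is continuous in $\phi\in H^s$, because $V'$ is Lipschitz. A minimizer in $\La$ is a weak solution of
\begin{equation}\label{EL}
\LL u+V'(x,u)=\eta\quad\text{in }\La .
\end{equation}
For a solution of finite energy and $\phi\in H^s$ with compact support in $\La$, expanding the square gives
\begin{equation}\label{second}
G(u+\phi,\eta,\La)-G(u,\eta,\La)=\HH_u(\phi).
\end{equation}

\begin{lem}\label{compact}
Let $u_n$ be uniformly bounded minimizers in $\La_n$ for uniformly bounded fields $\eta_n$, with $\eta_n\to\eta$ a.e. Then a subsequence converges locally uniformly to a global minimizer for $\eta$.
\end{lem}

\begin{proof}
By Proposition \ref{reg} a subsequence converges locally uniformly to a bounded $u\in C^\alpha(\R^d)$. Since $\alpha>s$, $u$ has finite energy in every cube. By dominated convergence $u$ solves \eqref{EL} in $\R^d$, and $\HH_u(\phi)=\lim\HH_{u_n}(\phi)\ge0$ for compactly supported $\phi\in H^s$. Now use \eqref{second}.
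\end{proof}

Fix $M$ with $\mu M\ge N+\|\eta\|_\infty$ for all fields under consideration. Let $E^\pm_\La(\eta)$ be the infimum of $G(\cdot,\eta,\La)$ over functions equal to $\pm M$ on $\La^c$. The function $V(x,t)-\eta(x)t$ increases strictly for $t\ge M$ and decreases strictly for $t\le-M$. By truncation, a minimizer with exterior values in $[-M,M]$ therefore takes values in $[-M,M]$.

\begin{lem}\label{extremal}
The infimum $E^+_\La(\eta)$ is attained at a function $u^+_\La[\eta]$ with the following property. If $u$ is a minimizer in $\La$ for a field $\eta'\le\eta$ and $u\le M$ on $\La^c$, then $u\le u^+_\La[\eta]$. The symmetric statement holds for $E_\La^-$ and $u^-_\La$. With $\eta_t=(1-t)\eta_0+t\eta_1$,
\begin{equation}\label{deriv}
E^\pm_\La(\eta_1)-E^\pm_\La(\eta_0)=-\int_0^1\!\!\int_\La(\eta_1-\eta_0)\,u^\pm_\La[\eta_t]\,dx\,dt .
\end{equation}
\end{lem}

\begin{proof}
By lower semicontinuity and the compact embedding $H^s(\La)\subset L^2(\La)$, the minimizers form a nonempty compact subset of $L^2(\La)$. Let $v$ maximize $\int_\La v$ in this set. Write $\delta u=u(x)-u(y)$. The elementary inequality
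\begin{equation}\label{sub}
|\delta(u\vee v)|^2+|\delta(u\wedge v)|^2\le|\delta u|^2+|\delta v|^2
\end{equation}
and $\eta'\le\eta$ give
\[
G(u\vee v,\eta,\La)+G(u\wedge v,\eta',\La)\le G(v,\eta,\La)+G(u,\eta',\La).
\]
Since $u\wedge v=u$ on $\La^c$, the function $u\vee v$ attains $E_\La^+(\eta)$. Hence $u\vee v=v$. Finally, $t\mapsto E^\pm_\La(\eta_t)$ is a minimum of affine functions and has the supergradient $-\int_\La(\eta_1-\eta_0)u^\pm_\La[\eta_t]$. This gives \eqref{deriv}.
\end{proof}

When $\eta$ and $V$ depend affinely on finitely many parameters, compactness shows that $\pm u^\pm_\La(x)$ is upper semicontinuous in them. This gives all the measurability needed below.

\begin{lem}\label{surface}
If $(d,s)\in\UU$, then $|E^+_{\La_n}(\eta)-E^-_{\La_n}(\eta)|\le C_Mn^{d/2}$ for $n\ge1$.
\end{lem}

\begin{proof}
Let $\zeta(x)=2M\min\{1,\dist(x,\La_n^c)\}-M$. Then
\[
\|\zeta(\cdot+y)-\zeta\|_2^2\le Cn^{d-1}\min\{|y|^2,|y|,n\},
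\]
so that $\EE(\zeta)\le Cn^{d-1}(1+\int_1^nr^{-2s}dr+n^{1-2s})\le Cn^{d/2}$. The function $u^+_{\La_n}\wedge\zeta$ equals $-M$ outside $\La_n$. Inside, it differs from $u^+_{\La_n}$ only within distance $1$ of the boundary. By \eqref{sub}, $E^-_{\La_n}\le E^+_{\La_n}+\EE(\zeta)+Cn^{d-1}$. The other inequality is symmetric.
\end{proof}

\section{Infinite volume covariant states}

We now construct the extremal states and prove the two uniqueness theorems.

\begin{thm}\label{states}
For every field $\eta$ the limits $v^\pm[\eta]=\lim_nu^\pm_{\La_n}[\eta]$ exist locally uniformly and have the following properties.
\begin{enumerate}
\item They are the largest and the smallest global minimizer. They are nondecreasing in $\eta$ and commute with translations of $(V,\eta)$.
\item If $\eta_k\downarrow\eta$, then $v^+[\eta_k]\downarrow v^+[\eta]$. If $\eta_k\uparrow\eta$, then $v^-[\eta_k]\uparrow v^-[\eta]$.
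\item $2N/\mu\ge v^+-v^-\ge cJ*(v^+-v^-)$. In particular either $v^+\equiv v^-$, or $v^+>v^-$ everywhere.
\item If $V=W$, then $v^-[\eta]=-v^+[-\eta]$ and $|v^\pm|\le1+\|\eta\|_\infty/\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{res} every global minimizer satisfies
\begin{equation}\label{fixed}
u=R_\mu*\big(f(\cdot,u)+\eta\big)=R_\lambda*\big(\lambda u-V'(\cdot,u)+\eta\big).
\end{equation}
In particular $|u|\le M$. By Lemma \ref{extremal}, $u^+_{\La_n}[\eta]$ decreases in $n$, increases in $\eta$, and lies above every global minimizer. Lemma \ref{compact} then gives (1). In (2), $\lim_k v^+[\eta_k]$ is a global minimizer for $\eta$ lying above $v^+[\eta]$, so it equals $v^+[\eta]$. The same arguments apply to $v^-$. Subtracting the identities \eqref{fixed} for $v^+$ and $v^-$ gives (3), because $R_\lambda\ge cJ$. For $V=W$ the second identity gives $W'(\sup u)\le\|\eta\|_\infty$, and (4) follows since $W$ is even.
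\end{proof}

For two fields whose difference has compact support, \eqref{deriv} allows us to define
\begin{equation}\label{Delta}
\begin{split}
\Delta^\pm(\eta_0,\eta_1)&=\lim_n\big(E^\pm_{\La_n}(\eta_1)-E^\pm_{\La_n}(\eta_0)\big)\\
&=-\int_0^1\!\!\int(\eta_1-\eta_0)\,v^\pm[\eta_t]\,dx\,dt .
\end{split}
\end{equation}
These quantities are additive: $\Delta^\pm(\eta_0,\eta_1)+\Delta^\pm(\eta_1,\eta_2)=\Delta^\pm(\eta_0,\eta_2)$. Let $\phi\in H^s$ have compact support. Test $E^\pm_{\La_n}(\eta_1)$ with $u^\pm_{\La_n}[\eta_0]+\phi$, use \eqref{second}, and let $n\to\infty$. We get
\begin{equation}\label{test}
\Delta^\pm(\eta_0,\eta_1)\le\HH_v(\phi)-\int(\eta_1-\eta_0)(v+\phi),\qquad v=v^\pm[\eta_0].
\end{equation}

For $\eta=\theta g+h$ let $Z_z(\om)=\int_{Q(z)}(v^+-v^-)\,dx$. By Theorem \ref{states} and Lemma \ref{compact}, the conclusion of Theorem \ref{uniq} follows once $\E Z_0=0$.

\begin{proof}[Proof of Theorem \ref{uniq}]
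Here $V=W$.

\emph{Step 1: uniqueness for generic values at one site.} Put
\[
Y_z=\iint_{t<t'}(t'-t)\int_t^{t'}Z_z(\om^{z,a})\,da\;\nu(dt)\,\nu(dt').
\]
This is a bounded, nonnegative, stationary family. We claim that $\E Y_0=0$.

Take $n$ odd and let $F_n=E^-_{\La_n}-E^+_{\La_n}$. Let $\Pr_r$ be the product measure in which each $\om_z$, $z\in\La_n$, has law $(1+r(t-\E\om_0))\nu(dt)$, and the other laws are unchanged. Fix $T>0$, take $n$ large, and let $0\le r\le Tn^{-d/2}$. The density of $\Pr_r$ has second moment at most $(1+r^2)^{n^d}\le e^{T^2}$. Differentiating the product gives
\[
\frac d{dr}\E_rF_n=\sum_{z\in\La_n}\E_r\iint_{t<t'}(t'-t)\big(F_n(\om^{z,t'})-F_n(\om^{z,t})\big)\nu(dt)\nu(dt').
\]
By \eqref{deriv} and $u^+_{\La_n}-u^-_{\La_n}\ge v^+-v^-$, this is at least $\theta\,\E_r\sum_{z\in\La_n}Y_z$. By the $L^2$ ergodic theorem and the Cauchy--Schwarz inequality, the latter equals $\theta n^d(\E Y_0+o(1))$, uniformly in $r$. Integrating in $r$ and using Lemma \ref{surface}, we find $\theta T\,\E Y_0\le2C_M$. As $T$ is arbitrary, the claim follows.

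\emph{Step 2: sending the site to infinity.} Let $\xi$ have law $\nu$ and be independent of $\om$, and fix $z$. By Step 1, almost surely on $\{\om_z<\xi\}$ there is $a\in(\om_z,\xi)$ with $Z_z(\om^{z,a})=0$. By Theorem \ref{states}(1) and (3), on all of $\R^d$,
\[
v^+(\om)\le v^+(\om^{z,a})=v^-(\om^{z,a})\le v^-(\om^{z,\xi}).
\]
With $\Phi(\om)=\int_{Q(0)}v^-\,dx$ this gives
\[
\E\big[Z_0\1_{\{\om_z<\xi\}}\big]\le\E\big|\Phi(\om^{z,\xi})-\Phi(\om)\big| .
\]
Approximate $Z_0$ and $\Phi$ in $L^1$ by functions of finitely many coordinates, and let $|z|\to\infty$. The right side tends to $0$ and the left side to $\Pr[\om_0<\xi]\,\E Z_0$. Since $\nu$ is not a point mass, $\E Z_0=0$.
\end{proof}

For strong disorder we use a contraction over the whole class $\VV$. Fix $\theta$ and $h$, and let $\bar Z=\sup_{V\in\VV}\E Z_0\le2N/\mu$. By translation invariance, $\E Z_z\le\bar Z$ for all $z$ and $V$. Put $\Delta=\Delta^--\Delta^+$, so that $\Delta(\eta_0,\eta_1)\ge0$ if $\eta_0\le\eta_1$. For a cell set $S$, let $\eta^{S,\pm}$ be $\eta=\theta g+h$ with $g$ replaced by $\pm1$ on $S$. Set $O_S=\Delta(\eta^{S,-},\eta^{S,+})$.

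\begin{lem}\label{osc}
There is a function $\varepsilon(\theta)$, depending only on $d,s,W$ and tending to $0$ as $\theta\to\infty$, such that $\E O_S\le\theta\varepsilon(\theta)|S|\bar Z$ for all $S$ and all $V\in\VV$.
\end{lem}

\begin{proof}
By additivity and positivity, $O_S\le\sum_k|\Delta(\eta,\eta+k)|$, where $k=\pm2\theta\1_S$. Fix one such $k$ and let $\psi=R_\mu*k$. Let $V^\psi\in\VV$ be the potential associated with $f(x,t+\psi(x))$.

Let $\psi_n\in H^s$ vanish outside $\La_n$ and solve $(\LL+\mu)\psi_n=k$ weakly in $\La_n$. Then $\psi_n\to\psi$ in $H^s$, since $\psi_n$ is the projection of $\psi$ for the form of $\LL+\mu$. The weak maximum principle gives $|\psi_n|\le|\psi|$, so $\psi_n\to\psi$ in $L^1$ too. Suppose $u=\pm M$ outside $\La_n$. Expand the quadratic terms and test the equation for $\psi_n$ with $u\mp M$. Showing the potential as a superscript, we obtain
\[
G^V(u+\psi_n,\eta+k,\La_n)=G^{V^{\psi_n}}(u,\eta,\La_n)+c_n\pm M\int_{\La_n}(\mu\psi_n-k),
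\]
where $c_n$ depends neither on $u$ nor on the sign of the exterior value. The last integral tends to $0$, because $\mu\int\psi=\int k$. Also $|V^{\psi_n}-V^\psi|\le2N|\psi_n-\psi|$. Hence, if $F_n^V=E_{\La_n}^-(\eta)-E_{\La_n}^+(\eta)$ for the potential $V$,
\[
\Delta(\eta,\eta+k)=\lim_n\big(F_n^{V^\psi}-F_n^V\big).
\]

Interpolate by $V_a=(1-a)V+aV^\psi\in\VV$, with states $u^\pm_{\La_n,a}$ and $v_a^\pm$. As in \eqref{deriv}, the $a$-derivative of $E^\pm_{\La_n}$ is $\int_{\La_n}(V^\psi-V)(x,u^\pm_{\La_n,a})$ for a.e.\ $a$. The function $(V^\psi-V)(x,\cdot)$ has Lipschitz constant at most $N\min\{|\psi(x)|,2\}$. By dominated convergence,
\[
|\Delta(\eta,\eta+k)|\le N\int_0^1\!\!\int\min\{|\psi|,2\}\,(v_a^+-v_a^-)\,dx\,da .
\]
The numbers $b_z=\int_{z+[-1,1]^d}R_\mu$ are summable, and $|\psi|\le2\theta\sum_{y\in S\cap\Z^d}b_{z-y}$ on $Q(z)$. Taking expectations gives the lemma with $\varepsilon(\theta)=4N\sum_z\min\{b_z,1/\theta\}$.
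\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Write $\nu=\pi\nu_1+(1-\pi)\nu_2$ with probability measures $\nu_i$, where $0<\pi<1$ and $\nu_1$ has a density bounded by $b$. Sample each $\om_z$ by first choosing an independent label $1$ or $2$. Enumerate $\Z^d$ so that $|z_j|\le Cj^{1/d}$, and let $S_j=\bigcup_{i\le j}Q(z_i)$. Let $\Omega_j$ be the event that $z_j$ is the first site with label $1$.

Fix $V\in\VV$. Theorem \ref{states}(3) gives $Z_0\le Cj^3Z_{z_j}$. By \eqref{Delta} and the positivity of $\Delta$, we have $\theta\int_{-1}^1Z_{z_j}(\om^{z_j,t})\,dt\le O_{S_j}$. The variable $O_{S_j}$ depends only on sites outside $S_j$, so it is independent of $\Omega_j$. Therefore
\[
\E[Z_0\,|\,\Omega_j]\le Cj^3b\,\theta^{-1}\E O_{S_j}\le Cbj^4\varepsilon(\theta)\bar Z .
\]
Sum against $\Pr[\Omega_j]=\pi(1-\pi)^{j-1}$ and take the supremum over $V$. This gives $\bar Z\le C_\nu\varepsilon(\theta)\bar Z$, so $\bar Z=0$ for large $\theta$.
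\end{proof}

\section{Coexisting states}

From now on $V=W$, $(d,s)\notin\UU$, and all fields satisfy $\|\eta\|_\infty\le\mu$. Constants depend only on $d,s,W$ unless indicated. The map
\[
\Psi_\eta(w)=R_\lambda*\big(\lambda w-W'(w)+\eta\big)
\]
preserves order, preserves the bound $|w|\le2$, and fixes the global minimizers for $\eta$. By Proposition \ref{reg} there is $C_*$ with $[\Psi_\eta(w)]_{C^\alpha}\le C_*-1$ whenever $|w|\le2$. We call $u$ \emph{regular} if $|u|\le2$ and $[u]_{C^\alpha(\R^d)}\le C_*$.

For bounded $u,w\in C^\alpha(\R^d)$ with $w-u$ compactly supported, let
\[
e_u(x)=\int|u(x)-u(y)|^2K(x-y)\,dy+W(u(x)),\qquad\DD(w,u)=\int(e_w-e_u).
\]
Note that $e_u=e_{-u}$ is bounded. By \eqref{second}, inequality \eqref{test} becomes
\begin{equation}\label{test2}
\Delta^\pm(\eta_0,\eta_1)\le\DD(w,v)-\int(\eta_1w-\eta_0v),\qquad v=v^\pm[\eta_0].
\end{equation}

For a bounded Borel set $A$ let $\tau_A=1-2\1_A$ and
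\[
\beta_A(x)=\int_{\{\tau_A\ne\tau_A(x)\}}J(x-y)\,dy,\qquad P(A)=\frac12\int\beta_A=\int_A\int_{A^c}J(x-y).
\]
For a cube $Q$ let $\mv(Q)=\min\{|Q\cap A|,|Q\setminus A|\}$. The families $\QQ_k=\{3^kQ(z):z\in\Z^d\}$, $k\ge0$, are nested partitions of $\R^d$. Let $A_k$ be the union of the $Q\in\QQ_k$ with $|Q\cap A|>|Q|/2$. Let $k_A$ be the least $k\ge1$ with $A\subset3^{k-1}Q(0)$, and put
\[
\Gamma(A)=\sum_{j=1}^{2k_A}\sum_{Q\in\QQ_j}\sqrt{\mv(Q)} .
\]

For a cell set $S$ let $\chi_S=\1_S*\varrho$, where $\varrho$ is a fixed smooth probability density supported in $B_{1/4}(0)$. For $\Z^d$-periodic $F$ we have $\int\chi_SF=\int_SF$. The weight $\beta_S$ varies by a bounded factor on each cell, and $\beta_S\ge c$ within distance $2$ of $\partial S$. If $S=A_0$, then $\tau_A=\tau_S$ on at least half of each cell. It follows that
\begin{equation}\label{round}
P(S)+|A\triangle S|+\int|\chi_S-\1_S|\le CP(A),\qquad S=A_0,
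\end{equation}
and that $\beta_S\le C\beta_A$ on every cell on which $\tau_A$ is constant.

\begin{lem}\label{glue}
Let $u,v$ be regular, $S$ a cell set, $\chi=\chi_S$ and $w=\chi v+(1-\chi)u$. Then
\[
\DD(w,u)\le\int\chi(e_v-e_u)+C\int\beta_S|v-u| .
\]
\end{lem}

\begin{proof}
Let a bar denote the mean of the values at $x$ and $y$. Then $\delta w=\bar\chi\,\delta v+(1-\bar\chi)\delta u+\delta\chi\,\overline{(v-u)}$. By convexity,
\[
|\delta w|^2\le\bar\chi|\delta v|^2+(1-\bar\chi)|\delta u|^2+C|\delta\chi|\min\{1,|x-y|^\alpha\}\,\overline{|v-u|}.
\]
We have $\int|\delta\chi|\min\{1,|x-y|^\alpha\}K(x-y)\,dy\le C\beta_S(x)$. Within distance $2$ of $\partial S$ this holds because $1+\alpha>2s$. For other $x$, $|\delta\chi|$ is the mollified indicator of $\{\tau_S\ne\tau_S(x)\}$, and it vanishes for $|x-y|\le1$. Moreover
\[
W(w)-\chi W(v)-(1-\chi)W(u)\le C\chi(1-\chi)|v-u|\le C\beta_S|v-u| .
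\]
Integrate these inequalities, using the symmetry in $x$ and $y$.
\end{proof}

In particular, if $u$ is a global minimizer for $\eta$ and $v$ is regular, then along large cubes $S$ made of cells
\begin{equation}\label{bulk}
\int\chi_S(e_u-\eta u)\le\int\chi_S(e_v-\eta v)+CP(S),\qquad P(S)=o(|S|).
\end{equation}

\begin{lem}\label{relax}
\begin{enumerate}
\item Let $\eta_0\in(0,\mu]$ be a constant. If $\eta\ge\eta_0$, then $v^-[\eta]\ge1$. If $\eta\ge\eta_0$ outside a bounded set, then $\{v^-[\eta]<0\}$ is bounded.
\item For every $\e>0$ there are $n,r\ge1$ and $\kappa,\eta_*>0$ with the following property. Let $\|\eta\|_\infty,\|\eta'\|_\infty\le\eta_*$, let $u$ be a global minimizer for $\eta$, and let $|w|\le2$. Then for every $x$
\[
\int_{B_r(x)}\big|w-|u|\big|\le\kappa\quad\Longrightarrow\quad|\Psi^n_{\eta'}(w)(x)-1|<\e .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $v^-[\eta_0]$ is translation invariant, hence a constant $t$. Taking $v=1$ in \eqref{bulk} gives $W(t)\le\eta_0(t-1)$, so $t\ge1$. Monotonicity gives the first claim. For the second we may assume $\eta=\eta_0$ outside a bounded set. By Lemma \ref{compact}, translates of $v^-[\eta]$ going to infinity accumulate only at global minimizers for $\eta_0$, and these are at least $1$.

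(2) Let $\mathcal M$ be the set of global minimizers for the zero field. It is translation invariant and compact for locally uniform convergence. Each $u\in\mathcal M$ has $\sup|u|=1$: otherwise $\inf W(u)>0$, contrary to \eqref{bulk} with $v=1$.

Since $u$, $-u$ and $1$ are fixed by $\Psi_0$, we have $|u|\le\Psi_0(|u|)\le1$. So $\Psi_0^n(|u|)$ increases to a fixed point $U$ with $|u|\le U\le1$. Let $t=\inf U$. Passing to a limit of translates, we find $u_1\in\mathcal M$ and a fixed point $U_1\ge|u_1|$ with $U_1\ge t=U_1(0)$. Then
\[
t=\Psi_0(U_1)(0)\ge t-W'(t)/\lambda+R_\lambda*(U_1-t)(0).
\]
As $W'(t)\le0$, this forces $U_1\equiv t$. Thus $t\ge\sup|u_1|=1$ and $U\equiv1$. By Dini's theorem there is $n$ with $\Psi_0^n(|u|)(0)>1-\e/2$ for all $u\in\mathcal M$.

Suppose the assertion fails for this $n$. Take counterexamples at $x=0$ with $r\to\infty$ and $\kappa,\eta_*\to0$. Along a subsequence the minimizers converge to some $u\in\mathcal M$, and $w\to|u|$ boundedly in $L^1_{loc}$. Since $R_\lambda\in L^1$, we get $\Psi_{\eta'}^n(w)(0)\to\Psi_0^n(|u|)(0)$, a contradiction.
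\end{proof}

Apply (2) with $\e=\delta_0$, $w=u$, $\eta'=\eta$, and then to $-u$. We obtain constants $r_0\ge1$ and $\kappa_0>0$ such that global minimizers in sufficiently small fields satisfy
\begin{equation}\label{fat}
\pm u(x)\ge-1+\delta_0\quad\Longrightarrow\quad\int_{B_{r_0}(x)}\max\{\pm u,0\}\ge\kappa_0 .
\end{equation}
The next proposition produces the droplet. It uses two geometric lemmas from Section \ref{tech}.

\begin{prop}\label{erase}
There is $c_1>0$ such that for every $\e\in(0,1)$ there are $\eta_\e,C_\e>0$ with the following property. Let $u$ be a global minimizer for a field with $\|\eta\|_\infty\le\eta_\e$. Suppose that $\{u<0\}$ is bounded and $\inf_{Q(0)}u<1-\delta_0$. Then there are a bounded set $A$ with $P=P(A)>0$ and a regular $\hat u$, equal to $u$ outside a compact set, such that $\Gamma(A)\le C_\e P$ and
\begin{gather}
\DD(\hat u,u)-\int\eta(\tau_A\hat u-u)\le-c_1P,\label{gain}\\
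\int\beta_{A_0}|\hat u-1|\le C\e P,\qquad\int_{A\setminus\La}|\hat u-1|\le\frac\e2|A\setminus\La| .\label{pure}
\end{gather}
Here $\La$ is any cube or the empty set. The constants $c_1$ and $C$ do not depend on $\e$.
\end{prop}

\begin{proof}
Take $n,r$ from Lemma \ref{relax}(2) for the accuracy $\e/8$, and take $\eta_\e$ so small that this lemma and \eqref{fat} apply. By \eqref{fat}, $u(x_0)<0$ for some $|x_0|\le r_0+\sqrt d$. Let $\tau_0=\tau_{\{u<0\}}$. By \eqref{fat}, Lemma \ref{contour} applies to $\tau_0$ with $\kappa=\kappa_0/2$, this $r$, and a small $\e'\le\e/24$ to be chosen. It gives $\ell$, $A$, $\tau=\tau_A$ and $D=\{\tau\ne\tau_0\}$. Lemma \ref{iso} gives $\Gamma(A)\le C_\e P$.

\emph{Step 1: reversing the sign.} If $|x-y|\le\ell$ and $\tau(x)\ne\tau(y)$, then $u(x)u(y)\le0$ by Lemma \ref{contour}(a). So $|\delta(\tau u)|\le|\delta u|$ for $|x-y|\le\ell$, and $\tau u\in C^\alpha$. Since $W$ is even,
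\[
\DD(\tau u,u)=8\int_A\int_{A^c}u(x)u(y)K(x-y).
\]
If the integrand is positive, then $|x-y|>\ell\ge1$, and $x$ or $y$ lies in $D$. Hence
\[
\DD(\tau u,u)\le-8\int_A\int_{A^c}|u(x)u(y)|J(x-y)+C\int_D\beta_A .
\]
By \eqref{fat} and Lemma \ref{contour}(a), the integral of $|u|$ over $B_{r_0}(x)\cap\{\tau=\tau(x)\}$ is at least $\kappa_0$, for every $x$. Insert this bound at $x$ and at $y$ in the definition of $P$ and use Fubini's theorem. This gives $P\le C\int_A\int_{A^c}|u(x)u(y)|J(x-y)$. Also $\int_D\beta_A\le2\e'P$. For $\e'$ small we conclude that $\DD(\tau u,u)\le-2c_1P$, with $c_1$ independent of $\e$.

\emph{Step 2: relaxing.} For $\phi\in H^s$ let $\HH(\phi)=\HH_u(\phi)+2\int_A\eta(u+\phi)$. For compactly supported $\phi\in C^\alpha$, this is the left side of \eqref{gain} with $\hat u=u+\phi$. Thus $\HH(\tau u-u)\le-2c_1P$.

We can write $\HH(\phi)=\frac12\langle\phi,(\LL+\lambda)\phi\rangle-\mathcal C(\phi)$, where $\mathcal C$ is convex on $L^2$ and
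\[
\nabla\mathcal C(\phi)=\lambda\phi-W'(u+\phi)+W'(u)-2\eta\1_A .
\]
Replacing $\mathcal C$ by its tangent at $\phi$ gives a majorant of $\HH$ which agrees with it at $\phi$. This majorant is minimized at $R_\lambda*\nabla\mathcal C(\phi)=\Psi_{\tau\eta}(u+\phi)-u$. So $u_1=\Psi^n_{\tau\eta}(\tau u)$ satisfies $u_1-u\in H^s$ and $\HH(u_1-u)\le-2c_1P$.

Let $D^r$ be the $r$-neighbourhood of $D$. For $x\notin D^r$ we have $\tau u=|u|$ on $B_r(x)$. Hence $|u_1-1|\le\e/8+3\cdot\1_{D^r}$. By Lemma \ref{contour}(c), $\tau$ is constant on each cell meeting $D^r$, so $\beta_{A_0}\le C\beta_A$ on $D^r$. Lemma \ref{contour}(c) and \eqref{round} now give \eqref{pure} for $u_1$.

Finally let $\hat u=u+\zeta(\cdot/L)(u_1-u)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$, and $\zeta=1$ near $0$. As $L\to\infty$, $\hat u-u\to u_1-u$ in $H^s$ and boundedly pointwise. For large $L$ the function $\hat u$ is regular, equals $u_1$ on $A$, and satisfies \eqref{gain} and \eqref{pure}.
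\end{proof}

We turn to the random field. Let $3\theta\le\mu$ and $|h|\le2\theta$. For $v=v^\pm[\theta g+h]$ put
\[
m^\pm(h)=\E\int_{Q(0)}v,\qquad\en^\pm(h)=\E\int_{Q(0)}\big(e_v-(\theta g+h)v\big).
\]
Given $\e\in(0,1)$, define, with $h$ ranging over $[-2\theta,2\theta]$,
\[
h_+=\inf\{h:m^+(h)\ge1-\e\},\qquad h_-=\sup\{h:m^-(h)\le-1+\e\}.
\]

\begin{lem}\label{thermo}
We have $\en^+=\en^-=:\en$ and $-\theta\le h_-\le h_+\le\theta$. Moreover $\pm m^\pm(h_\pm)\ge1-\e$ and
\begin{equation}\label{slope}
\en(h_+)\le\en(h_-)+(1-\e)(h_+-h_-).
\end{equation}
\end{lem}

\begin{proof}
Taking expectations in \eqref{bulk} gives, for any signs $\sigma,\sigma'$,
\begin{equation}\label{concave}
\en^\sigma(h)\le\en^{\sigma'}(h')-(h-h')m^{\sigma'}(h').
\end{equation}
Hence $\en^+=\en^-$, this function is Lipschitz, and $m^+(h)\le m^-(h')$ for $h<h'$. Lemma \ref{relax}(1) and its mirror image give $|h_\pm|\le\theta$. Theorem \ref{states}(2) gives $\pm m^\pm(h_\pm)\ge1-\e$, which excludes $h_+<h_-$. For $h_-<h'\le h_+$ we have $m^-(h')>-1+\e$. Use \eqref{concave} with $h=h_+$ and let $h'\downarrow h_-$ to get \eqref{slope}.
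\end{proof}

\begin{prop}\label{peierls}
There are $\e,\theta_0,c>0$ with the following property. If $\theta\le\theta_0$ and $h\in[h_-,h_+]$ satisfies
\begin{equation}\label{stable}
\en(h_+)+(h_+-h)m^+(h_+)\le\en(h_-)+(1-\tfrac\e2)(h-h_-),
\end{equation}
then $\Pr\big[\inf_{Q(0)}v^+[\theta g+h]<1-\delta_0\big]\le e^{-c/\theta^2}$.
\end{prop}

\begin{proof}
Fix an odd $n$. Let $\bar h=h$ on $\La_n$ and $\bar h=2\theta$ elsewhere. Let $\eta=\theta g+\bar h$ and $u=v^+[\eta]$. By Theorem \ref{states}(2) it is enough to prove the bound for $u$, uniformly in $n$. By Lemma \ref{relax}(1), $\{u<0\}$ is bounded.

Let $g'$ be an independent copy of $g$, with expectation $\E'$. The reference states are
\[
p=v^+[\theta g'+h_+],\qquad q=v^-[\xi],\qquad\xi=\theta g'+h_- .
\]
For a cell set $S$, let $\eta^S$ be $\eta$ with $g$ replaced by $g'$ on $S$. Let $\xi^S$ be $\xi$ with $g'$ replaced by $g$ on $S$. Define the following function of $g$:
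\[
X_S=\E'\big[\Delta^+(\eta,\eta^S)+\Delta^-(\xi,\xi^S)\big].
\]

\emph{Step 1: the increments of $X$.} By additivity,
\[
X_S-X_{S'}=\E'\big[\Delta^+(\eta^{S'},\eta^S)+\Delta^-(\xi^{S'},\xi^S)\big].
\]
Condition on $g$ and $g'$ outside $S\triangle S'$. Each of the two terms in the bracket is then a function of $2|S\triangle S'|$ independent variables. By \eqref{Delta}, changing one variable changes it by at most $4\theta$. It changes sign when $g$ and $g'$ are exchanged on $S\triangle S'$, so its conditional mean is zero. Proposition \ref{mcd} and the inequalities of Jensen and Cauchy--Schwarz give $\E e^{t(X_S-X_{S'})}\le e^{Ct^2\theta^2|S\triangle S'|}$ for $t\in\R$. By Lemma \ref{chain}, for $t\ge C\theta$, with probability at least $1-e^{-ct^2/\theta^2}$,
\begin{equation}\label{good}
|X_{A_0}|\le t\,\Gamma(A)\quad\text{for all bounded Borel sets }A .
\end{equation}

\emph{Step 2: the exchange.} Assume $3\theta\le\eta_\e$. Fix $g$ such that $\inf_{Q(0)}u<1-\delta_0$, and take $A$, $P$, $\hat u$ from Proposition \ref{erase}. Let $S=A_0$ and $\chi=\chi_S$. None of these depends on $g'$. By \eqref{round}, replacing one of $\chi,\1_S,\1_A$ by another in a field term costs at most $C\theta P$.

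Use \eqref{test2} and Lemma \ref{glue} with the competitor $\chi p+(1-\chi)\hat u$:
\begin{align*}
\Delta^+(\eta,\eta^S)\le{}&\DD(\hat u,u)+\int\chi(e_p-e_{\hat u})-\int_S(\theta g'+\bar h)p\\
&-\int\eta(\1_{S^c}\hat u-u)+C\int\beta_S|p-\hat u|+C\theta P .
\end{align*}
Use them again with the competitor $-\chi\hat u+(1-\chi)q$:
\[
\Delta^-(\xi,\xi^S)\le\int\chi(e_{\hat u}-e_q)+\int_S(\theta g+h_-)\hat u+\int_S\xi q+C\int\beta_S|q+\hat u|+C\theta P .
\]
Add the two inequalities. The terms $\int\chi e_{\hat u}$ cancel. Writing $\theta g+h_-=\eta-(\bar h-h_-)$ and using \eqref{gain}, we bound the sum by
\begin{equation}\label{sum}
\begin{split}
&-c_1P+C\theta P+C\int\beta_S\big(|p-1|+|q+1|+|\hat u-1|\big)\\
&+\Big[\int\chi e_p-\int_S(\theta g'+\bar h)p\Big]-\Big[\int\chi e_q-\int_S\xi q\Big]-\int_S(\bar h-h_-)\hat u .
\end{split}
\end{equation}

\emph{Step 3: averaging over $g'$.} By Theorem \ref{states}(4) and Lemma \ref{thermo},
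\[
\E'\int_{Q(z)}\big(|p-1|+|q+1|\big)\le2\e+C\theta\quad\text{for all }z .
\]
With \eqref{round} and \eqref{pure}, the first line of \eqref{sum} thus has mean at most $(-c_1+C\e+C\theta)P$.

The function $\bar h-h_-$ is a nonnegative combination of $1$ and $\1_{\La_n^c}$. So \eqref{pure} gives
\[
\int_S(\bar h-h_-)\hat u\ge(1-\tfrac\e2)\int_S(\bar h-h_-)-C\theta P .
\]
The functions $\E'e_p$ and $\E'e_q$ are periodic, and $\bar h$ is a.e.\ constant on each cell. So the second line of \eqref{sum} has mean at most
\[
\int_S\Big(\en(h_+)+(h_+-\bar h)m^+(h_+)-\en(h_-)-(1-\tfrac\e2)(\bar h-h_-)\Big)+C\theta P .
\]
The integrand decreases in $\bar h$, and $\bar h\ge h$. It is therefore nonpositive by \eqref{stable}.

We have shown that $X_S\le(-c_1+C\e+C\theta)P$, with $C$ independent of $\e$. Fix $\e$ with $C\e\le c_1/4$. For small $\theta$ we get $X_S\le-c_1P/2$. Since $\Gamma(A)\le C_\e P$ and $P>0$, \eqref{good} fails for $t=c_1/(4C_\e)$. This has probability at most $e^{-c/\theta^2}$.
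\end{proof}

\begin{proof}[Proof of Theorem \ref{coex}]
Suppose $h_-<h_+$. By \eqref{slope}, inequality \eqref{stable} is strict at $h=h_+$, so it holds for some $h\in(h_-,h_+)$. For $v=v^+[\theta g+h]$, \eqref{fixed} gives
\begin{equation}\label{expand}
v-1-R_\mu*(\theta g+h)=R_\mu*\big(f_W(v)-\mu\big).
\end{equation}
The function $f_W(v)-\mu$ is bounded and vanishes where $v\ge1-\delta_0$. By Proposition \ref{peierls} and covariance, $m^+(h)\ge1-2\theta/\mu-Ce^{-c/\theta^2}$. For $\theta_0$ small this exceeds $1-\e$, which contradicts $h<h_+$.

Hence $h_-=h_+=:h_c$, and \eqref{stable} holds with equality at $h_c$. Proposition \ref{peierls} and \eqref{expand} give \eqref{close1} and \eqref{close2} for $v^+$, after decreasing $c$ and $\theta_0$. Replacing $g$ by $-g$ turns $h_\pm$ into $-h_\mp$, by Theorem \ref{states}(4). This gives the estimates for $v^-$ at the same $h_c$. It also gives $h_c=-h_c$ when $\nu$ is symmetric. The event $\{v^+\equiv v^-\}$ is translation invariant, and its probability is less than one by \eqref{close1}. It is therefore null, and Theorem \ref{states}(3) finishes the proof.
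\end{proof}

\section{Technical Lemmas}\label{tech}

It remains to prove the three lemmas on sets that were used above.

\begin{lem}\label{contour}
Given $r_0,r\ge1$ and $\kappa,\e'>0$, there are $\ell\ge r_0$ and $c_2,\gamma>0$ with the following property. Let $\tau_0:\R^d\to\{\pm1\}$ be Borel, with $\{\tau_0=-1\}$ bounded and $\tau_0(x_0)=-1$. Suppose that $|B_{r_0}(x)\cap\{\tau_0=\tau_0(x)\}|\ge\kappa$ for all $x$. Then there is a bounded Borel set $A\ni x_0$ such that $\tau=\tau_A$ satisfies:
\begin{enumerate}
\item[(a)] If $|x-y|\le\ell$ and $\tau_0(x)=\tau_0(y)$, then $\tau(x)=\tau(y)$.
\item[(b)] $|B_t(x)\cap\{\tau=\tau(x)\}|\ge c_2\min\{t,1+\diam A\}^\gamma$ for all $x$ and all $t\ge r_0$.
\item[(c)] Let $D^r$ be the $r$-neighbourhood of $D=\{\tau\ne\tau_0\}$. Then $\tau$ is constant on each cell meeting $D^r$. Moreover $\int_{D^r}\varphi\le\e'\int\varphi$ for $\varphi=\beta_A$, for $\varphi=\1_A$, and for $\varphi=\1_{A\setminus\La}$ with any cube $\La$.
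\end{enumerate}
\end{lem}

\begin{proof}
Let $a=2+1/s$ and $\gamma=1/(a+1)$, and let $\ell\ge8(r+r_0+\sqrt d)$ be large. For a bounded set $I$, let $n(I)$ be the number of cells meeting $I$, and let $\rho(I)=\ell\,n(I)^a$. A nonempty bounded Borel set $I$ is an \emph{island} of a sign function if the function is constant on $I$, and $|x-y|>\rho(I)$ whenever $x\in I$ and $y\notin I$ have the same sign. To \emph{erase} $I$ is to reverse the sign on it.

Call a ball \emph{clean} if the sign is constant on it. Two points of equal sign at distance at most $\ell$ are both inside or both outside any island. Hence a clean ball which meets an island is contained in it, and clean balls stay clean under erasures. After $I$ is erased, $B_{\rho(I)}(x)$ is clean for all $x\in I$.

Starting from $\tau_0$, erase islands not containing $x_0$, one at a time and in any order. Only finitely many of the balls $B_{\sqrt d}(z)$, $z\in\Z^d$, are not clean at the start. Each erasure cleans at least one of them, namely one containing a boundary point of the island. So the process stops at a sign function $\tau_1$, all of whose islands contain $x_0$. The set $\{\tau_1=-1\}$ is an island. Let $A$ be an island of $\tau_1$ with $n(A)$ minimal. The observation on points of equal sign gives (a). It also shows that a ball which is clean at some stage is clean for $\tau$. From (a),
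\begin{equation}\label{fat2}
|B_{r_0}(x)\cap\{\tau=\tau(x)\}|\ge\kappa\quad\text{for all }x .
\end{equation}
Applied near a point of $\partial A$, this gives $P(A)\ge c$, with $c$ independent of $\ell$.

\emph{Proof of (b).} Let $T$ be the one of the sets $A$, $\{\tau_1=1\}$, $\{\tau_1=-1\}\setminus A$ which contains $x$. Let $I$ be the part of $T$ in $k<n(A)$ cells, each of which meets $T$. By minimality $I$ is not an island of $\tau_1$. So there is a point $y\notin I$ of the same $\tau_1$-sign within distance $\ell k^a\le\rho(A)$ of a point of $I$. Because $A$ is an island, $y\in T$; thus $y$ lies in a new cell.

Start from the cell of $x$ and iterate. For each $k\le n(A)$ we find $k$ cells meeting $T$ inside the ball of radius $C\ell k^{a+1}$ about $x$. In particular $\diam A\le C\ell\,n(A)^{a+1}$. The function $\tau$ is constant on $T$. By \eqref{fat2} and bounded overlap, $\{\tau=\tau(x)\}$ has volume at least $ck$ in the ball of radius $C\ell k^{a+1}+r_0$. Together with \eqref{fat2} for bounded $t$, this proves (b).

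\emph{Proof of (c).} Let $D_k$ be the union of the erased islands with $2^k\le n(I)<2^{k+1}$, and let $\rho_k=\ell2^{ak}$. Then $D\subset D_\infty\cup\bigcup_{k\ge0}D_k$, where $D_\infty=\{\tau_1=-1\}\setminus A$. For $x\in D_k^r$ the ball $B_{\rho_k/2}(x)$ is clean for $\tau$. The set $D_\infty^r$ is at distance at least $\rho(A)/2$ from $A$. This proves the statement on cells. The set $D^r_\infty$ contributes only for $\varphi=\beta_A$, and
\[
\int_{D_\infty^r}\beta_A\le C|A|\rho(A)^{-2s}\le C\ell^{-2s}\le C\ell^{-2s}P(A).
\]

Let $I$ and, later, $I'$ be erased islands of class $k$. For $x\in I$ the clean ball $B_{\rho_k}(x)$ cannot meet $I'$, since its volume exceeds $2^{k+1}>|I'|$. So $\dist(I,I')\ge\rho_k$. Consequently
\[
|D_k^r\cap B_{\rho_k/4}(y)|\le C_r2^k\quad\text{for all }y .
\]
For $x\in D_k^r$, each of the three weights satisfies $\varphi(x)\le C\rho_k^{-d}\int_{B_{\rho_k/4}(x)}\varphi$. This is clear for $\1_A$. For $\1_{A\setminus\La}$, at least half of a ball centred outside $\La$ lies outside $\La$. For $\beta_A$, if $\tau(y)\ne\tau(x)$ and $x'\in B_{\rho_k/4}(x)$, then $|x'-y|\le\frac32|x-y|$. By Fubini's theorem, $\int_{D_k^r}\varphi\le C_r2^k\rho_k^{-d}\int\varphi$. The sum over $k$ is at most $C_r\ell^{-d}\int\varphi$. Taking $\ell$ large proves (c).
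\end{proof}

The condition $(d,s)\notin\UU$ is used only in the next lemma.

\begin{lem}\label{iso}
Let $(d,s)\notin\UU$. Suppose that the bounded set $A$ satisfies Lemma \ref{contour}(b) and contains a point $x_0$ with $|x_0|\le r_0+\sqrt d$. Then $\Gamma(A)\le CP(A)$, with $C=C(d,s,r_0,c_2,\gamma)$.
\end{lem}

\begin{proof}
Let $I_t(U)$ be the measure of $\{(x,y)\in(U\cap A)\times(U\setminus A):|x-y|\le t\}$. We first show that for every cube $Q$, with $\mv=\mv(Q)$,
\begin{equation}\label{It}
I_t(Q)\ge c\,t^{d+1}\mv^{1-1/d}\qquad\text{for }0<t\le\mv^{1/d}.
\end{equation}
Divide $Q$ into equal subcubes $Q'$ with side between $t/(4\sqrt d)$ and $t/(2\sqrt d)$. If $\sum\mv(Q')\ge\mv/2$, pairs in a common subcube give $I_t(Q)\ge ct^d\mv$, which suffices. Otherwise, the union of the subcubes in which $A$ has the majority, and its complement in $Q$, both have volume at least $\mv/2$. By the relative isoperimetric inequality in a cube, at least $c\,t^{1-d}\mv^{1-1/d}$ pairs of adjacent subcubes then have opposite majorities. Each pair contributes at least $ct^{2d}$. This proves \eqref{It}.

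Let $Q\in\QQ_j$ with $1\le j\le2k_A$ and $\mv(Q)>0$. Let $\hat Q$ be the concentric cube of side $(1+2r_0)3^j$, and let $\hat\mv=\mv(\hat Q)$. The cube $\hat Q$ contains balls of radius $r_03^j$ about a point of $A$ and about a point of $A^c$. Since $3^{k_A}\le C(1+\diam A)$, property (b) gives
\[
\hat\mv\ge\max\{\mv(Q),\,c\,3^{\gamma j/2}\}.
\]
For each $j$ the cubes $\hat Q$ have bounded overlap.

Suppose $(d,s)\ne(2,\frac12)$. Then $s<d/4$ or $d\ge3$. Use \eqref{It} in $\hat Q$, with $t=\hat\mv^{1/d}$ in the first case and with $t$ a small constant in the second. We get
\[
\int_{\hat Q\cap A}\int_{\hat Q\setminus A}J(x-y)\ge c\,\hat\mv^{\frac12+b},
\]
where $b=\frac12-\frac{2s}d>0$ or $b=\frac12-\frac1d>0$, respectively. Hence $\sum_{Q\in\QQ_j}\sqrt{\mv(Q)}\le C3^{-b\gamma j/2}P(A)$, and we sum over $j$.

Suppose $(d,s)=(2,\frac12)$. Use \eqref{It} with $t_j=c\,3^{\gamma j/4}\le\hat\mv^{1/2}$. It gives $\sqrt{\mv(Q)}\le Ct_j^{-3}I_{t_j}(\hat Q)$. Since $t_j$ grows geometrically,
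\[
\Gamma(A)\le C\sum_{j\ge1}t_j^{-3}I_{t_j}(\R^2)=C\int_A\int_{A^c}\sum_{j:\,t_j\ge|x-y|}t_j^{-3}\le CP(A).\qedhere
\]
\end{proof}

\begin{lem}\label{chain}
Let $(X_S)$ be random variables indexed by cell sets, with $X_\emptyset=0$ and $\E e^{t(X_S-X_{S'})}\le e^{t^2\sigma^2|S\triangle S'|}$ for all $t\in\R$. Let $t\ge C\sigma$. With probability at least $1-e^{-ct^2/\sigma^2}$ we have $|X_{A_0}|\le t\,\Gamma(A)$ for all bounded Borel sets $A$. Here $c,C$ depend only on $d$.
\end{lem}

\begin{proof}
Since $A_{k_A}=\emptyset$, we have $X_{A_0}=\sum_{k<k_A}(X_{A_k}-X_{A_{k+1}})$. For $k<k_A$ let $T_k$ be the family of cubes $Q\in\QQ_j$, $k<j\le2k_A$, with $\mv(Q)\ge3^{kd}/2$. As $\mv$ increases under inclusion, $T_k$ is empty or is a tree with root $3^{2k_A}Q(0)$. A cube of level $j\in(k,2k_A]$ which is not in $T_k$ is contained in both $A_k$ and $A_{k+1}$, or is disjoint from both.

Suppose $A_k\ne A_{k+1}$, and let $n=\#T_k$. Then $|A_k\triangle A_{k+1}|\le3^{(k+1)d}n$. The tree contains a cube of level $k+1$ and its ancestors, so $k<k_A\le n$. The children of vertices of $T_k$ which are not themselves in $T_k$ partition the root, and $\1_{A_k}$ and $\1_{A_{k+1}}$ are constant on each of them. There are at most $2^{3^dn}$ trees with $n$ vertices and a given root. So, as $A$ varies, at most $e^{Cn}$ triples $(k,A_k,A_{k+1})$ occur for a given $n$. For each of them,
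\[
\Pr\big[|X_{A_k}-X_{A_{k+1}}|>\tfrac t4\,3^{kd/2}n\big]\le2e^{-cnt^2/\sigma^2}.
\]
Sum over the triples and over $n\ge1$. Outside an event of probability at most $e^{-ct^2/\sigma^2}$ we get, for all $A$,
\[
|X_{A_0}|\le\frac t4\sum_{k<k_A}3^{kd/2}\#T_k\le\frac t4\sum_{j=1}^{2k_A}\sum_{Q\in\QQ_j}\ \sum_{k\ge0:\,3^{kd}\le2\mv(Q)}3^{kd/2}\le t\,\Gamma(A).\qedhere
\]
\end{proof}

\section{Appendix}

We state the known results used in the proofs.

\begin{prop}\label{res}
For every $\lambda>0$ we have $\int R_\lambda=1/\lambda$ and $R_\lambda\ge c_\lambda J$. If $u,F\in L^\infty(\R^d)$, then $(\LL+\lambda)u=F$ holds in distributions if and only if $u=R_\lambda*F$.
\end{prop}

Indeed $R_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$, where the stable probability density $p_t(x)$ is comparable to $\min\{t^{-d/(2s)},t|x|^{-d-2s}\}$, see \cite{BG}. A bounded solution of the homogeneous equation vanishes, by mollification and the maximum principle.

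\begin{prop}[{\cite[Proposition 2.9]{S}, \cite[Section 2]{RS}}]\label{reg}
Let $0<\alpha<\min(2s,1)$. If $u\in L^\infty(\R^d)$ and $\LL u=F$ in $B_2(x)$ in distributions, then
\[
\|u\|_{C^\alpha(B_1(x))}\le C\big(\|u\|_{L^\infty(\R^d)}+\|F\|_{L^\infty(B_2(x))}\big),\qquad C=C(d,s,\alpha).
\]
\end{prop}

\begin{prop}[{\cite{M}}]\label{mcd}
Let $F$ be a function of $n$ independent random variables which changes by at most $b$ when one variable is changed. Then $\E e^{t(F-\E F)}\le e^{t^2nb^2/8}$ for all $t\in\R$.
\end{prop}

\begin{thebibliography}{99}

\bibitem{ABM} L. Affonso, R. Bissacot and J. Maia, {\em Phase transitions in multidimensional long-range random field Ising models}, arXiv:2307.14150.

\bibitem{AP} M. Aizenman and R. Peled, {\em A power-law upper bound on the correlations in the 2D random field Ising model}, Comm. Math. Phys. {\bf 372} (2019), 865--892.

\bibitem{AW} M. Aizenman and J. Wehr, {\em Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. {\bf 130} (1990), 489--528.

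\bibitem{BG} R. M. Blumenthal and R. K. Getoor, {\em Some theorems on stable processes}, Trans. Amer. Math. Soc. {\bf 95} (1960), 263--273.

\bibitem{BK} J. Bricmont and A. Kupiainen, {\em Phase transition in the 3d random field Ising model}, Comm. Math. Phys. {\bf 116} (1988), 539--572.

\bibitem{COP} M. Cassandro, E. Orlandi and P. Picco, {\em Phase transition in the 1d random field Ising model with long range interaction}, Comm. Math. Phys. {\bf 288} (2009), 731--744.

\bibitem{CZLZ} Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, {\em The stability of long-range order in disordered systems: a generalized Ding--Zhuang argument}, arXiv:2507.11445.

\bibitem{DHM} J. Ding, F. Huang and J. Maia, {\em Phase transitions in low-dimensional long-range random field Ising models}, arXiv:2412.19281.

\bibitem{DZ} J. Ding and Z. Zhuang, {\em Long range order for random field Ising and Potts models}, arXiv:2110.04531.

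\bibitem{DO} N. Dirr and E. Orlandi, {\em Uniqueness of the minimizer for a random nonlocal functional with double-well potential in $d\le2$}, arXiv:1308.5391.

\bibitem{EFS} A. C. D. van Enter, R. Fern\'andez and A. D. Sokal, {\em Regularity properties and pathologies of position-space renormalization-group transformations}, J. Stat. Phys. {\bf 72} (1993), 879--1167.

\bibitem{FFS} D. S. Fisher, J. Fr\"ohlich and T. Spencer, {\em The Ising model in a random magnetic field}, J. Stat. Phys. {\bf 34} (1984), 863--870.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, {\em The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy}, Comm. Math. Phys. {\bf 84} (1982), 87--101.

\bibitem{I} J. Z. Imbrie, {\em The ground state of the three-dimensional random-field Ising model}, Comm. Math. Phys. {\bf 98} (1985), 145--176.

\bibitem{IM} Y. Imry and S.-K. Ma, {\em Random-field instability of the ordered state of continuous symmetry}, Phys. Rev. Lett. {\bf 35} (1975), 1399--1401.

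\bibitem{Ku} C. K\"ulske, {\em The continuous spin random field model: ferromagnetic ordering in $d\ge3$}, arXiv:math-ph/9806010.

\bibitem{M} C. McDiarmid, {\em On the method of bounded differences}, in Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. {\bf 141} (1989), 148--188.

\bibitem{RS} X. Ros-Oton and J. Serra, {\em The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. {\bf 101} (2014), 275--302.

\bibitem{S} L. Silvestre, {\em Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. {\bf 60} (2007), 67--112.

\end{thebibliography}
\end{document}
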